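# A short proof that ending lamination space is path connected, locally path connected and cyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai proved that the ending lamination space of a non-exceptional surface is path connected, locally path connected and cyclic. We give a short proof. A Baire category argument shows that a set which separated the filling laminations would itself contain a filling lamination. This gives connectivity and local connectivity together. Paths and circles then come from classical topology.

## 1. Introduction

Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures, with a complete hyperbolic metric of finite area. As usual, holes are treated as punctures. Put $\xi=3g-3+p$. We assume $\xi\ge 2$, which excludes exactly the 3-holed sphere, the 4-holed sphere and the 1-holed torus. Let $\mathcal{EL}$ be the space of ending laminations of $S$.

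**Theorem (Gabai [G1]).** *The space $\mathcal{EL}$ is path connected, locally path connected and cyclic, meaning that every point lies on an embedded circle. In fact, any two points lie on an embedded circle.*

The last sentence is noted in [G2, §1].

**Previous work.** Klarreich [K] identified $\mathcal{EL}$ with the Gromov boundary of the curve complex, and Storm asked whether it is connected. Leininger–Schleimer [LS] proved connectivity when $g\ge4$, or $g\ge 2$ and $p\ge1$. Leininger–Mj–Schleimer [LMS] proved path connectivity and local path connectivity when $g\ge2$ and $p=1$. I know of two methods that cover all surfaces.

- Gabai [G1] obtains a path as the limit of a sequence of generic piecewise linear paths of measured laminations, controlled by nested pointed covers of the interval. Local path connectivity and cyclicity each take a further argument with train tracks. The method was developed in [HP] and [G2] to identify Nöbeling spaces and to prove higher connectivity.
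- Wright [W] pushes paths outward in the curve graph. He uses its hyperbolicity, the Bounded Geodesic Image Theorem, and an induction on complexity with a separate analysis of the five-punctured sphere. Klarreich's theorem transfers the result to $\mathcal{EL}$. This method also gives linear connectivity, a metric statement that we do not recover. It is adapted to other spaces in [LT] and [CT].

**What is new.** The theorem is Gabai's, and the contribution here is the proof. Both methods above control an entire path through infinitely many modifications. We instead suppose that a separation exists and follow a single sequence of *points* in the separating set (Proposition 4). This one argument gives both the local and the global statement, and it reduces cyclicity to a short duality computation.

The proof uses no splitting sequences, piecewise linear transversality, approximating paths or curve complex geometry. All surfaces are treated at once.

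**Credit.** Several ingredients are ideas of Gabai [G1, §§2–4]: almost filling laminations and their semicontinuity, the codimension count, escape rays, and counting intersection points to show that a limit fills. We prove everything we need about them from the classical facts in §2. Those facts also hold when $\xi=1$, where $\mathcal{EL}$ is totally disconnected.

## 2. Classical background

A *lamination* is a nonempty compact geodesic lamination, and a *curve* is a simple closed geodesic. Two laminations *cross* if they have a point of transverse intersection. If they meet without crossing, they share a leaf.

Let $\mathcal{ML}$ be the space of measured laminations, including $0$, with the weak\* topology. Let $\mathcal{PML}$ be its projectivization. We write $|\lambda|$ for the support of $\lambda$, and crossing always refers to supports. For a curve $\alpha$ put
$$B_\alpha=\{\lambda\in\mathcal{PML}:\lambda\text{ does not cross }\alpha\}.$$
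The elements of $F=\mathcal{PML}\setminus\bigcup_\alpha B_\alpha$ are called *filling*. Their supports are exactly the *ending laminations*: the minimal laminations whose complementary regions are discs or once-punctured discs. The space $\mathcal{EL}$ has the quotient topology from the map $\phi:F\to\mathcal{EL}$, $\phi(\lambda)=|\lambda|$.

We use four facts about laminations.

**(S1)** Laminations form a compact space in the Hausdorff metric, and Hausdorff convergence implies convergence of the directions of leaves. A lamination contained in another is a union of leaves of the larger one. [CEG, §I.4.1]

**(S2)** A lamination consists of finitely many disjoint minimal laminations and finitely many further leaves, whose ends accumulate only on those minimal laminations. A minimal lamination is either a curve or has no isolated leaf. The supports of nonzero measured laminations are exactly the finite disjoint unions of minimal laminations. [CEG, §I.4.2], [B]

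**(S3)** Every minimal lamination is a Hausdorff limit of curves. In particular, every neighbourhood of a lamination contains a curve. [CEG, Lemma I.4.2.15]

**(S4)** (Dehn–Thurston coordinates.) A pants decomposition $\alpha_1,\dots,\alpha_\xi$ gives a homogeneous homeomorphism $\mathcal{ML}\to(\mathbb R^2/\pm)^\xi$, $\lambda\mapsto(m_j,t_j)_j$, where $m_j$ is the intersection number with $\alpha_j$. If $m_j=0$, then $|t_j|$ is the weight of $\alpha_j$ in $\lambda$, and changing this weight changes no other coordinate. In particular, $\mathcal{PML}$ is a sphere of dimension $2\xi-1$. [PH, §2.6 and Theorem 3.1.1]

By (S3), an ending lamination meets every minimal lamination, so it either crosses it or equals it. Hence:
$$\text{if }\mu\in\mathcal{PML}\text{ does not cross }x\in\mathcal{EL},\text{ then }|\mu|=x.\tag{1}$$

Besides Baire's theorem, we use four textbook results from topology, all in §5.

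**(T1)** If $f:X\to Y$ is a closed continuous surjection with compact fibres, then preimages of compact sets are compact. If moreover $X$ is completely metrizable, so is $Y$. [E, 3.7.2, 3.9.10, 4.3.26, 4.4.15]

**(T2)** (Mazurkiewicz–Moore–Menger.) A connected, locally connected, completely metrizable space is arcwise connected. [Ku, §50.II]

**(T3)** (Alexander duality.) For compact sets $A'\subset A$ in a $d$-sphere $\Sigma$, we have $H_k(\Sigma\setminus A',\Sigma\setminus A)\cong\check H^{d-k}(A,A')$. [Sp, 6.2.17]

**(T4)** (Vietoris–Begle.) A continuous surjection between compact metric spaces with contractible fibres induces an isomorphism on Čech cohomology. [Sp, 6.9.15]

## 3. Three lemmas

For laminations $L,L'$, define the one-sided distance
$$e(L,L')=\max_{z\in L}\operatorname{dist}(z,L').$$
It satisfies the triangle inequality, is continuous for the Hausdorff metric, and vanishes exactly when $L\subset L'$. For a closed, possibly empty, set $C\subset\mathcal{PML}$, put
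$$C^\pitchfork=\{\lambda\in\mathcal{PML}:\lambda\text{ crosses every member of }C\}.$$

**Lemma 1.**

(a) *If $\lambda_n\to\lambda$ in $\mathcal{PML}$ and $|\lambda_n|\to H$, then $|\lambda|\subset H$.*

(b) *If $L$ crosses every member of $C$, then so does every lamination $L'$ with $e(L,L')$ small enough. The same holds for the property of crossing a given curve in at least $k$ points.*

(c) *The set $C^\pitchfork$ is open.*

*Proof.* (a) Choose representatives that converge in $\mathcal{ML}$. Take a small open disc in $\mathbb H^2$ about a lift of a point of $|\lambda|$. The geodesics meeting it form an open set of positive $\lambda$-measure, hence of positive $\lambda_n$-measure for large $n$.

(b) Suppose that $e(L,L_n)\to0$ and that $L_n$ fails to cross some $\mu_n\in C$. Pass to a subsequence with $L_n\to H\supset L$, $\mu_n\to\mu\in C$ and $|\mu_n|\to H'\supset|\mu|$. Then $H$ crosses $H'$. By (S1), $L_n$ crosses $\mu_n$ for large $n$, a contradiction. In the same way, $k$ crossings of $L$ with a curve are crossings of any such limit $H$, and so persist in $L_n$.

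(c) If $\lambda_n\to\lambda$, then $e(|\lambda|,|\lambda_n|)\to0$ by (a) and compactness. Now apply (b). ∎

Call $\lambda\in\mathcal{PML}$ *almost filling* if it crosses every curve with at most one exception. Write $\lambda^*$ for $|\lambda|$ with its closed leaves removed.

**Lemma 2.** *Let $\lambda$ be almost filling.*

(a) *The set $\lambda^*$ is nonempty. Any minimal lamination disjoint from $\lambda^*$ is a curve that $\lambda$ does not cross.*

(b) *Every measured lamination that crosses $\lambda$ crosses $\lambda^*$.*

(c) *If $\lambda_n\to\lambda$ and each $\lambda_n$ is almost filling, then $e(\lambda^*,\lambda_n^*)\to0$.*

*Proof.* (a) A lamination does not cross its own leaves, so $|\lambda|$ has at most one closed leaf. If $|\lambda|$ were a curve, it would cross none of the $\xi\ge2$ curves of a pants decomposition containing it. So $\lambda^*\neq\emptyset$.

Suppose a curve $\beta$ is disjoint from $\lambda^*$ but crosses $\lambda$. Then $|\lambda|=\lambda^*\sqcup\alpha$ for a curve $\alpha$ that crosses $\beta$. Let $R$ be a closed regular neighbourhood of $\alpha\cup\beta$ disjoint from $\lambda^*$. By (S3), $S\setminus R$ contains a curve, so its components are not all discs and once-punctured discs. Hence some component of $\partial R$ is isotopic to a curve $\gamma$. Since $\partial R$ misses $|\lambda|\cup\beta$, the curve $\gamma$ crosses neither $\lambda$ nor $\beta$. Thus $\gamma\ne\alpha$, and $\lambda$ fails to cross two curves, a contradiction.

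So a curve disjoint from $\lambda^*$ does not cross $\lambda$, and there is at most one such curve. If a minimal lamination $M$ is disjoint from $\lambda^*$, then by (S3) this curve exists and lies in every neighbourhood of $M$. It therefore equals $M$.

(b) Suppose $\mu$ does not cross $\lambda^*$. Each minimal component of $|\mu|$ is then contained in $\lambda^*$ or disjoint from it. In either case it does not cross $\lambda$, by (a).

(c) By compactness, it suffices to show that $\lambda^*\subset H$ whenever $\lambda_n^*\to H$ and $|\lambda_n|\to H'$ along a subsequence. Let $M$ be a minimal component of $\lambda^*$. It is not a curve, so by (a) it meets every $\lambda_n^*$, and hence it meets $H$. Both $M$ and $H$ lie in the lamination $H'$, by Lemma 1(a). So they share a leaf, and $M\subset H$. ∎

Let $\lambda\in B_\alpha$ be almost filling. Lowering the weight of $\alpha$ in $\lambda$ to zero traces out a compact segment $r(\lambda)\subset\mathcal{PML}$, possibly a single point. This is Gabai's *escape ray*, and it is well defined because $\lambda^*\ne\emptyset$. Every $\nu\in r(\lambda)$ has $\nu^*=\lambda^*$. By Lemma 2(b), $\nu$ crosses the same measured laminations as $\lambda$. In particular, $\nu$ is almost filling.

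The next lemma says that $B_\alpha$ is a slit, and that one can get around it by following an escape ray to its edge.

**Lemma 3.** *Let $\alpha$ be a curve.*

(a) *The set $B_\alpha$ is closed and nowhere dense. Hence $F$ is a dense $G_\delta$ in $\mathcal{PML}$.*

(b) *For a curve $\beta\ne\alpha$, every point of $\mathcal{PML}$ has arbitrarily small open neighbourhoods $N$ with $N\setminus(B_\alpha\cap B_\beta)$ connected.*

(c) *For almost filling $\lambda\in B_\alpha$, the segment $r(\lambda)$ has arbitrarily small open neighbourhoods $N$ with $N\setminus B_\alpha$ connected.*

*Proof.* The projection $\mathcal{ML}\setminus\{0\}\to\mathcal{PML}$ is continuous and open, so we may work with the corresponding cones in $\mathcal{ML}$. Apply (S4) with $\alpha_1=\alpha$, and put $z_j=(t_j+im_j)^2$. This identifies $\mathcal{ML}$ with $\mathbb C^\xi$, and
$$B_\alpha=[0,\infty)\times\mathbb C^{\xi-1}.$$
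There are countably many curves, so (a) follows.

(b) If $\beta$ crosses $\alpha$, then members of $B_\alpha\cap B_\beta$ give $\alpha$ no weight, so they satisfy $z_1=0$. Otherwise take $\alpha_2=\beta$, and they satisfy $z_1,z_2\in\mathbb R$. In both cases $B_\alpha\cap B_\beta$ lies in a real linear subspace $V$ of codimension two. For an open ball $N$, the set $N\setminus V$ is connected and dense in $N$. So $N\setminus(B_\alpha\cap B_\beta)$ is connected.

(c) The segment is the projection of a set $[0,a]\times\{w\}$ with $w\ne0$. Let $N=D\times D'$, where $D$ is the open $\varepsilon$-neighbourhood of $[0,a]$ in $\mathbb C$ and $D'$ is the open $\varepsilon$-ball about $w$. Then $N\setminus B_\alpha=(D\setminus[0,\infty))\times D'$, which is connected. ∎

## 4. The main argument

**Proposition 4.** *Let $C\subset\mathcal{PML}$ be closed, and let $U$ be a component of $C^\pitchfork$. Then $U\cap F$ is nonempty and connected.*

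*Proof.* The set $U$ is open, so $U\cap F$ is dense in it. Suppose that $U\cap F=F_0\sqcup F_1$, with both parts nonempty and relatively closed. Put
$$K=U\cap\overline{F_0}\cap\overline{F_1}.$$
Then $K$ is closed in $C^\pitchfork$, and $K\cap F=\emptyset$. We will find a filling lamination in $K$.

The closed sets $\overline{F_0}$ and $\overline{F_1}$ cover $U$. So every connected subset of $U$ that meets both $F_0$ and $F_1$ also meets $K$. In particular, $K\ne\emptyset$. An open set that meets $K$ meets both $F_0$ and $F_1$, so we also obtain:

> (†) If $N\subset U$ is open and meets $K$, if $Z\cap F=\emptyset$, and if $N\setminus Z$ is connected, then $N\setminus Z$ meets $K$.

Let $K'$ be the set of almost filling members of $K$.

**Step 1.** *The set $K'$ is dense in $K$.*

For $\alpha\neq\beta$, the set $K\setminus(B_\alpha\cap B_\beta)$ is open in $K$. It is dense in $K$ by (†) and Lemma 3(b). The intersection of these countably many sets is $K'$. Since $K$ is locally compact, Baire's theorem applies.

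**Step 2.** *Given $\lambda\in K'$, a curve $\alpha$ and $\varepsilon>0$, some $\mu\in K'$ crosses $\alpha$ and satisfies $e(\lambda^*,\mu^*)<\varepsilon$.*

If $\lambda$ crosses $\alpha$, take $\mu=\lambda$. Otherwise consider $r(\lambda)$. It is connected, contains $\lambda$ and lies in $C^\pitchfork$, so it lies in $U$. By (†) and Lemma 3(c), every open neighbourhood of $r(\lambda)$ meets $K\setminus B_\alpha$. By Step 1, it then meets $K'\setminus B_\alpha$. So there are $\mu_n\in K'\setminus B_\alpha$ converging to some $\nu\in r(\lambda)$. Lemma 2(c) gives
$$e(\lambda^*,\mu_n^*)=e(\nu^*,\mu_n^*)\to0.$$

**Step 3.** *The set $K$ contains a filling lamination.*

Let $\alpha_1,\alpha_2,\dots$ list all curves, each infinitely often. Start with any $\lambda_0\in K'$ and $\varepsilon_0=1$. For $n\ge1$, use Step 2 to choose $\lambda_n\in K'$ that crosses $\alpha_n$ and satisfies
$$e(\lambda_{n-1}^*,\lambda_n^*)<\varepsilon_{n-1}/2.$$
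By Lemma 2(b), $\lambda_n^*$ crosses $\alpha_n$ and every member of $C$. It has no isolated leaf, so it crosses $\alpha_n$ in infinitely many points. Use Lemma 1(b) to choose $0<\varepsilon_n\le\varepsilon_{n-1}/2$ such that every lamination $L$ with $e(\lambda_n^*,L)\le\varepsilon_n$ crosses every member of $C$, and crosses $\alpha_n$ in at least $n$ points.

For $m>n$, the triangle inequality gives
$$e(\lambda_n^*,|\lambda_m|)\le e(\lambda_n^*,\lambda_m^*)\le\tfrac12(\varepsilon_n+\varepsilon_{n+1}+\cdots)\le\varepsilon_n.$$
Along a subsequence, $\lambda_m\to\lambda$ and $|\lambda_m|\to H$. Then $e(\lambda_n^*,H)\le\varepsilon_n$ for every $n$. So $H$ crosses every member of $C$, and it crosses every curve in infinitely many points.

Let $x$ be the union of the minimal sublaminations of $H$. Suppose a curve $\alpha$ does not cross $x$. Since $\alpha$ crosses $H$, it is not a leaf of $H$, so it is disjoint from $x$. By (S2), $H\setminus x$ consists of finitely many leaves whose ends accumulate only on $x$. Then $H\cap\alpha$ is finite, a contradiction. So $x$ crosses every curve. It is the support of a measured lamination by (S2), and hence $x\in\mathcal{EL}$.

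By Lemma 1(a), $|\lambda|\subset H$, so $\lambda$ does not cross $x$. By (1), $|\lambda|=x$, and so $\lambda\in F$. Each $\mu\in C$ crosses $H$, so $|\mu|\ne x$, and by (1) $\mu$ crosses $\lambda$. Thus $\lambda\in C^\pitchfork$. Since $K$ is closed in $C^\pitchfork$, we conclude that $\lambda\in K$.

This contradicts $K\cap F=\emptyset$. ∎

## 5. Proof of the theorem

### Paths

For closed $C\subset\mathcal{PML}$, put $E_C=\mathcal{EL}\setminus\phi(C\cap F)$. By (1),
$$\phi^{-1}(E_C)=C^\pitchfork\cap F.\tag{2}$$
So every $E_C$ is open, which says that $\phi$ is a closed map. Conversely, every open set $E\subset\mathcal{EL}$ equals $E_C$, where $C$ is the closure of $\phi^{-1}(\mathcal{EL}\setminus E)$ in $\mathcal{PML}$.

By (1), the fibre of $\phi$ through $\lambda\in F$ is $\mathcal{PML}\setminus\{\lambda\}^\pitchfork$, so it is compact. It is also contractible, being homeomorphic to the convex set of transverse measures of length one on $|\lambda|$.

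Let $U$ range over the components of $C^\pitchfork$. Since fibres are connected, (2) shows that each $U\cap F$ is a union of fibres. By Proposition 4, the sets $\phi(U\cap F)$ therefore partition $E_C$ into nonempty connected open sets. We have proved:

> (‡) The components of $E_C$ are open, and they correspond bijectively to the components of $C^\pitchfork$.

Thus $\mathcal{EL}$ is locally connected. Taking $C=\emptyset$ shows that it is connected.

The set $F$ is a $G_\delta$ in a sphere, so it is completely metrizable. By (T1), so is $\mathcal{EL}$, and hence so is every open subset of $\mathcal{EL}$. By (T2), every connected open subset of $\mathcal{EL}$ is arcwise connected. Therefore $\mathcal{EL}$ is path connected and locally path connected.

### Circles

**Lemma 5.** *If $E\subset\mathcal{EL}$ is nonempty, open and connected, and $J\subset\mathcal{EL}$ is an arc, then $E\setminus J$ is nonempty and connected.*

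*Proof.* Write $E=E_C$. By (‡), $U=C^\pitchfork$ is nonempty and connected. The sets
$$A=\phi^{-1}(J),\qquad A'=\phi^{-1}(J\setminus E)=A\setminus U$$
are compact by (T1). We have $E\setminus J=E_{C\cup A}$, and (1) gives $(C\cup A)^\pitchfork=U\setminus A$. By (‡), it suffices to show that $H_0(U\setminus A)\cong\mathbb Z$.

Let $d=\dim\mathcal{PML}=2\xi-1\ge3$. Apply in turn excision, (T3), and (T4) with the five lemma:
$$H_k(U,U\setminus A)\cong H_k(\mathcal{PML}\setminus A',\mathcal{PML}\setminus A)\cong\check H^{d-k}(A,A')\cong\check H^{d-k}(J,J\setminus E).$$
For $k=0,1$ the last group vanishes, because $J$ is one-dimensional and $d-k\ge2$. Hence $H_0(U\setminus A)\cong H_0(U)\cong\mathbb Z$. ∎

The set $F$ is a dense proper subset of $\mathcal{PML}$, so it is not a single compact fibre. Thus $\mathcal{EL}$ has more than one point. Let $x\ne y$ be any two points, and let $J$ be an arc from $x$ to $y$.

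Choose connected open sets $\mathcal{EL}=V_0\supset V_1\supset\cdots$ that form a neighbourhood basis at $x$. By Lemma 5, we can pick points $z_n\in V_n\setminus J$ and join $z_n$ to $z_{n+1}$ by a path in $V_n\setminus J$. These paths concatenate to a path from $z_0$ to $x$ that meets $J$ only at $x$. In the same way there is a path from $z_0$ to $y$ that meets $J$ only at $y$.

Together these form a path from $x$ to $y$. Its image is a locally connected metric continuum, so by (T2) it contains an arc $J'$ from $x$ to $y$. Since $J\cap J'=\{x,y\}$, the union $J\cup J'$ is an embedded circle through $x$ and $y$. This completes the proof of the theorem. ∎
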